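\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{The smallest missing minor of a conditional Galton-Watson tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_n$ be the largest $k$ such that a critical Galton-Watson tree with finite variance, conditioned to have $n$ nodes, contains every tree on $k$ nodes as a minor. We prove that $K_n=n^{\theta+o(1)}$ with high probability, where $\theta$ does not depend on the offspring distribution and $1/3\le\theta<1/2$. The strict inequality is the main point. In a uniform random binary tree, any one tree with $o(\sqrt n)$ nodes is a minor with high probability, and yet some tree with $n^{1/2-\eps}$ nodes is missing. We build the missing tree from the random tree by a multi-scale construction.
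\end{abstract}

\section{Introduction}

How large must a random tree be before it contains every tree of a given size? We answer this question, up to the value of one universal exponent, when the random tree is a conditional Galton-Watson tree and containment means containment as a minor.

Trees are finite, rooted and ordered, and $|T|$ is the number of nodes of $T$. The \emph{fringe subtree} $T_u$ consists of the node $u$ and its descendants. A \emph{minor} of $T$ is obtained by forgetting the root and the order, passing to a subgraph, and contracting edges. Let $K(T)$ be the largest $k$ such that every tree with at most $k$ nodes is a minor of $T$.

We mostly work with a rooted variant. A \emph{pattern} is a tree in which every node has zero or two children, and $\ell(P)$ is the number of leaves of the pattern $P$. Write $\bullet$ for the one-node pattern and $(A,B)$ for the pattern whose root has subtrees $A$ and $B$. Put
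\[
 [B_1,\dots,B_r;A]:=(B_1,(B_2,\dots,(B_r,A)\cdots)).
\]
We define ``$T$ \emph{contains} $P$'', written $P\preceq T$, recursively. Every tree contains $\bullet$, and $(A,B)\preceq T$ if $T$ has two disjoint fringe subtrees, one containing $A$ and the other containing $B$. Equivalently, some node of $T$ has two distinct children whose fringe subtrees contain $A$ and $B$. If $T$ does not contain $P$, it \emph{avoids} $P$. This is the rooted topological minor relation, and it ignores the order of children. Let $U(T)$ be the largest $k$ such that $T$ contains all patterns with at most $k$ leaves. By Lemma~\ref{lem:UK}, $U(T)$ and $K(T)$ agree up to a constant factor.

Our standing assumption is the following.

\begin{condition}\label{cond}
The offspring variable $\xi$ has mean $1$ and variance $\sigma^2\in(0,\infty)$. The Galton-Watson tree with offspring distribution $\xi$ is denoted by $\cT$, and $\cT_n$ is $\cT$ conditioned on $|\cT|=n$.
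\end{condition}

The main symbols are:
\begin{itemize}[label=$\cdot$,leftmargin=*,itemsep=0pt]
\item $p_i$ and $h$ --- the probability $\Pp(\xi=i)$ and the span $\gcd\{i\ge1:p_i>0\}$
\item $\cB$ --- the Galton-Watson tree with $p_0=p_2=1/2$
\item $K(T)$, $U(T)$ --- the sizes up to which $T$ contains all minors, all patterns
\item $q_\xi(k)$ --- the probability $\Pp(U(\cT)\ge k)$
\item $q(k)$ --- the probability $\Pp(U(\cB)\ge k)$
\end{itemize}
Limits in $n$ are along $n\equiv1\pmod h$, and whp means with probability tending to one.

Cai and Devroye \cite{CD} determined when $\cT_n$ contains all possible trees of size at most $k$ as \emph{fringe} subtrees. In their results the threshold is logarithmic or smaller, and to first order it is the threshold of the least likely single tree. They ended by asking what happens under looser notions of containment, namely for non-fringe subtrees and for embedded subtrees, where branches may be deleted. Minors also allow contractions, and this makes the threshold polynomial.

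For single trees the natural scale is $\sqrt n$. The height of $\cT_n$ is of order $\sqrt n$ \cite{Aldous}, so longer paths are not minors. The largest complete binary pattern in $\cT_n$ has $n^{1/2+o(1)}$ leaves, by the theory of the Horton-Strahler number \cite{FRV,BDR}. In the binary case, no single tree is much harder to find than a path. This follows quickly from an enumeration of Dairyko, Pudwell, Tyner and Wynn \cite{DPTW}:

\begin{proposition}\label{prop:single}
Let $p_0=p_2=1/2$, and let $t_n$ be any sequence of trees with $|t_n|=o(\sqrt n)$. Then whp $t_n$ is a minor of $\cT_n$.
\end{proposition}

So the least likely tree suggests that $K(\cT_n)=n^{1/2+o(1)}$. Our main theorem shows that this is false.

\begin{theorem}\label{thm:main}
There is a constant $\theta$ with
\[
 \frac13\le\theta<\frac12
\]
such that, for every offspring distribution satisfying Condition~\ref{cond},
\[
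 \frac{\log K(\cT_n)}{\log n}\longrightarrow\theta
 \qquad\text{and}\qquad
 \frac{\log U(\cT_n)}{\log n}\longrightarrow\theta
\]
in probability as $n\to\infty$.
\end{theorem}

In particular, uniform random labeled trees, plane trees and binary trees all have the same exponent. We deduce Theorem~\ref{thm:main}, with $\theta=1/(2\gamma)$, from a statement about unconditional trees.

\begin{theorem}\label{thm:gamma}
There is a constant $\gamma$ with $1<\gamma\le3/2$ such that, for every offspring distribution satisfying Condition~\ref{cond},
\[
 q_\xi(k)=k^{-\gamma+o(1)}\qquad(k\to\infty).
\]
\end{theorem}

By contrast, $\cB$ contains each individual pattern with $k$ leaves with probability at least $1/k$. We do not determine $\theta$, and the gap below $1/2$ given by our proof is very small.

Deterministic trees that contain all small trees as minors have been studied by Bodini \cite{Bodini}, by Hrube\v s, Wigderson and Yehudayoff \cite{HWY}, and by Gawrychowski and \L opusza\'nski \cite{GL}. The last authors show that $O(k^{1.894})$ nodes suffice, and $\Omega(k^{1.728})$ nodes are necessary, for a tree to satisfy $U\ge k$. So some trees of size $n$ have $U=\Omega(n^{0.527})$, and the inequality $\theta<1/2$ cannot be proved by counting nodes. For random trees, recent work related to the questions in \cite{CD} concerns rare local patterns \cite{KV} and counts of a fixed subtree \cite{RR}. We know of no earlier result on $K(\cT_n)$ beyond the bounds that follow from the height and from \cite{DPTW}.

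Random permutations behave differently. He and Kwan \cite{HK} showed that length $k^{2+o(1)}$, which is needed for the increasing pattern of length $k$, already suffices for all patterns of length $k$. Closer in spirit to our result is the theorem of Budzinski and S\'enizergues \cite{BS} that maximum agreement subtrees of random binary trees are polynomially smaller than $\sqrt n$. There too, a small gain is compounded over many scales.

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:single} treats one pattern at a time and gives $\gamma\le3/2$. Section~\ref{sec:exponent} shows that $\gamma$ exists and does not depend on $\xi$. Section~\ref{sec:gap}, the core of the paper, proves $\gamma>1$. Section~\ref{sec:conditional} transfers the result to $\cT_n$, and Section~\ref{sec:open} lists open questions.

\section{Notation and preliminaries}\label{sec:pre}

This section contains standard facts about Galton-Watson trees and a few elementary properties of containment. Unspecified constants $c,C>0$ may depend on $\xi$.

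\subsection{Conditional Galton-Watson trees}

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and let $S_m=\xi_1+\dots+\xi_m$. The following facts can be found in \cite{Janson,Kolchin}; see also \cite[Section~2]{CD}.

\begin{lemma}\label{lem:facts}
Assume Condition~\ref{cond}.
\begin{enumerate}[label=(\roman*)]
\item $\Pp(|\cT|=n)\sim h(2\pi\sigma^2)^{-1/2}n^{-3/2}$. Hence $\Pp(|\cT|\ge m)=\Theta(m^{-1/2})$.
\item $\sup_s\Pp(S_m=s)\le Cm^{-1/2}$, and $\Pp(S_n=n-1)=\Theta(n^{-1/2})$.
\item A uniform cyclic rotation of the preorder degree sequence of $\cT_n$ has the law of $(\xi_1,\dots,\xi_n)$ given $S_n=n-1$.
\end{enumerate}
\end{lemma}

For $\cB$ and integers $m\ge1$, $j\ge0$, we have the explicit bounds
\begin{equation}\label{eq:binary}
 \Pp(|\cB|>m)=2^{-m}\binom{m}{\lfloor m/2\rfloor}\le m^{-1/2},
 \qquad
 \Pp(\operatorname{height}(\cB)\ge j)\le\frac2{j+2}.
\end{equation}
The first is the reflection principle. The second follows from the recursion $x_{j+1}=x_j-x_j^2/2$ satisfied by its left side.

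\begin{lemma}\label{lem:fringe}
Assume Condition~\ref{cond}, and let $\cA_n$ be sets of trees with $\sqrt n\,\Pp(\cT\in\cA_n)\to\infty$. Then whp $\cT_n$ has a fringe subtree that belongs to $\cA_n$ and has at most $n/2$ nodes.
\end{lemma}

\begin{proof}
Choose integers $r_n=o(\sqrt n)$ with $r_n\Pp(\cT\in\cA_n)\to\infty$. The sequence $\xi_1,\xi_2,\dots$ is a concatenation of the preorder degree sequences of independent copies of $\cT$. Whp one of the first $r_n$ copies belongs to $\cA_n$. Their total size is whp at most $n/2$, by Markov's inequality and $r_n\E\min(|\cT|,n)=O(r_n\sqrt n)=o(n)$. So whp $\xi_1,\dots,\xi_{\lfloor n/2\rfloor}$ includes, as a consecutive block, the degree sequence of a tree in $\cA_n$.

By Lemma~\ref{lem:facts}(ii), conditioning on $S_n=n-1$ changes the law of these $\lfloor n/2\rfloor$ terms by a bounded density. By Lemma~\ref{lem:facts}(iii), the rotated degree sequence of $\cT_n$ therefore includes such a block whp. No degree sequence of a tree is a proper prefix of another, so the block is the degree sequence of the fringe subtree at its first node.
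\end{proof}

\subsection{Patterns and minors}

We often use two immediate facts. If $T$ avoids $P$, then so does each fringe subtree of $T$. If $T$ avoids $A$, then it avoids $(A,B)$ for every $B$.

\begin{lemma}\label{lem:UK}
Every tree with $k$ nodes is a minor of a pattern with $k$ leaves. Moreover, $U(T)\le K(T)\le4U(T)+2$ for every tree $T$.
\end{lemma}

\begin{proof}
Suppose the subtrees of the root of $t$ are minors of $P_1,\dots,P_d$, with roots corresponding to roots. Then $t$ is a minor of $[P_1,\dots,P_d;\bullet]$ in the same sense. The first statement follows by induction. Since $P\preceq T$ implies that $P$ is a minor of $T$, we get $U(T)\le K(T)$.

Next let $P$ be a pattern with $U(T)+1$ leaves that $T$ avoids. The tree $(P,P)$ has $4U(T)+3$ nodes and maximum graph degree at most three. If it were a minor of $T$, then $T$ would have a subdivision of it as a subgraph. Let $r$ be the node of this subgraph closest to the root of $T$. One of the two copies of $P$ misses $r$. The paths from $r$ to that copy all run downwards and enter it through its root. Hence $P\preceq T$, a contradiction.
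\end{proof}

Let $T^u$ be the tree obtained from $T$ by replacing $T_u$ with a leaf.

\begin{lemma}\label{lem:cut}
If $U(T_u)<k$ and $U(T^u)<k$, then $U(T)<4k$.
\end{lemma}

\begin{proof}
Take patterns $A$ and $B$ with at most $k$ leaves that are avoided by $T_u$ and $T^u$ respectively. Both trees avoid $X=(A,B)$. Suppose that two disjoint fringe subtrees of $T$ contain $X$. Neither lies inside $T_u$, and at most one includes the node $u$. So one of them is a fringe subtree of $T^u$, which is impossible. Thus $T$ avoids $(X,X)$.
\end{proof}

\subsection{Reduced trees}

Give the nodes of $\cT$ independent uniform marks in $[0,1]$. A measurable set $\cH$ of marked trees is \emph{hereditary} if a tree belongs to $\cH$ whenever one of its fringe subtrees does. Fix such a set, with $\rho:=\Pp(\cT\in\cH)\in(0,1)$, and call a node $u$ \emph{red} if $\cT_u\in\cH$. Ancestors of red nodes are red.

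A red node with exactly one red child is a \emph{link}, and all other red nodes are \emph{joints}. The \emph{chain} of a joint $z$ is the maximal run of links directly above $z$. We write $z^+$ for the top node of this chain, with $z^+=z$ if the chain is empty. The joints, with the ancestor relation, form a tree that we call the \emph{skeleton}. Put
\[
 \nu_i:=\rho^{-1}\,\Pp(\operatorname{Bin}(\xi,\rho)=i)\quad(i\ge1),
 \qquad \nu_0:=1-\sum_{i\ge1}\nu_i .
\]
The next lemma is a discrete form of the hereditary reduction of Duquesne and Winkel \cite{DW}.

\begin{lemma}\label{lem:red}
Assume Condition~\ref{cond}, and condition on the root being red.
\begin{enumerate}[label=(\roman*)]
\item The skeleton is a Galton-Watson tree with offspring distribution $(\nu_i/(1-\nu_1))_{i\ne1}$. Given the skeleton, the chain lengths are independent, and each is at least $i$ with probability $\nu_1^i$.
\item Given the tree of red nodes, the links carry independent families of non-red subtrees. A link has $d-1$ non-red children with probability $dp_d(1-\rho)^{d-1}/\nu_1$. Their fringe subtrees are independent copies of $\cT$ conditioned on $\cT\notin\cH$.
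\item We have $1-\nu_1\le\sigma^2\rho$. As $\rho\to0$, the offspring distribution of the skeleton converges to that of $\cB$. If $\cT=\cB$, then $\nu_1=1-\rho$ and the skeleton is distributed as $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Without the conditioning, the root has $\operatorname{Bin}(\xi,\rho)$ red children, and the subtrees of its children are independent given their colors. If some child is red, then the root is red automatically, so the conditioning adds no information. If no child is red, the red tree stops. Iterating gives (i) and (ii).

Let $f$ be the generating function of $\xi$, so that $f''(1)=\sigma^2$. Then $\nu_1=f'(1-\rho)$, $\nu_2=\rho f''(1-\rho)/2$ and $\sum_i i\nu_i=1$. Hence $1-\nu_1\le\sigma^2\rho$. As $\rho\to0$ we get $1-\nu_1\sim\sigma^2\rho$ and $\nu_2\sim\sigma^2\rho/2$, and therefore $\sum_{i\ge3}i\nu_i=o(\rho)$. This proves the convergence. For $\cT=\cB$ we have $\nu_0=\nu_2=\rho/2$.
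\end{proof}

\section{Single patterns}\label{sec:single}

In this section we prove Proposition~\ref{prop:single} and a lower bound on $q(k)$. The recursion in the next proof is due to \cite{DPTW}. We include it because we need its solution at a particular point.

\begin{lemma}\label{lem:cot}
Let $P$ be a pattern with $k$ leaves. Then $\Pp(P\preceq\cB)\ge1/k$, and for all $m$,
\[
 \Pp\bigl(\cB\text{ avoids }P,\ \ell(\cB)\ge m\bigr)\le e^{-2m/k^2}.
\]
\end{lemma}

\begin{proof}
We may assume $k\ge2$. It suffices to prove both bounds for order-preserving containment, which is more restrictive. In this relation, $(L,R)$ contains $P=(A,B)$ if $L$ or $R$ contains $P$, or if $L$ contains $A$ and $R$ contains $B$. So $(L,R)$ avoids $P$ exactly when one of the following holds: $L$ avoids $A$ and $R$ avoids $P$; or $L$ avoids $P$ and $R$ avoids $B$. Both hold exactly when $L$ avoids $A$ and $R$ avoids $B$.

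Let $F_P(z):=\E[z^{\ell(\cB)};\ \cB\text{ avoids }P]$. Then $F_\bullet=0$ and $2F_P=z+F_AF_P+F_PF_B-F_AF_B$. Thus, as power series,
\[
 F_P=\frac{z-F_AF_B}{2-F_A-F_B}.
\]
We claim that if $0<\ell(P)\varphi\le\pi/2$ and $\varphi<\pi/2$, then
\[
 F_P(\cos^{-2}\varphi)=1-\tan\varphi\,\cot(\ell(P)\varphi).
\]
This holds for $\bullet$. If it holds for $A$ and $B$, then $F_A,F_B<1$ at this point. Their coefficients are nonnegative, so the series for $F_P$ converges absolutely there. The addition formula for the cotangent then gives the claim for $P$.

Letting $\varphi\to0$ gives $F_P(1)=1-1/k$. Taking $\varphi=\pi/(2k)$ gives $F_P(\cos^{-2}\varphi)=1$. So the second probability is at most $\cos^{2m}\varphi\le e^{-m\varphi^2}\le e^{-2m/k^2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
By Lemma~\ref{lem:UK}, $t_n$ is a minor of a pattern $P_n$ with $o(\sqrt n)$ leaves. By Lemma~\ref{lem:cot}, Lemma~\ref{lem:fringe} applies to the set of trees that contain $P_n$.
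\end{proof}

\begin{lemma}\label{lem:crude}
For all large $k$, we have $ck^{-3/2}\le q(k)\le2/k$.
\end{lemma}

\begin{proof}
There are at most $4^k$ patterns with $k$ leaves, and a tree that contains them all has $U\ge k$. Hence
\[
 q(k)\ge\Pp(\ell(\cB)\ge k^3)-4^ke^{-2k}\ge ck^{-3/2}.
\]
The pattern $[\bullet,\dots,\bullet;\bullet]$ with $k$ leaves has height $k-1$, so the upper bound follows from \eqref{eq:binary}.
\end{proof}

\section{The exponent}\label{sec:exponent}

Define
\[
 \gamma:=\liminf_{k\to\infty}\frac{\log(1/q(k))}{\log k}.
\]
By Lemma~\ref{lem:crude}, $1\le\gamma\le3/2$. In this section we show that $q_\xi(k)=k^{-\gamma+o(1)}$ for every $\xi$ satisfying Condition~\ref{cond}.

\subsection{Comparison with the binary tree}

The upper bound comes from Skorokhod's embedding of a centered distribution in a random walk. It shows that $\cB$ is the best host among all critical Galton-Watson trees.

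\begin{lemma}\label{lem:skorokhod}
If $\E\xi=1$ and $p_1<1$, then $q_\xi(k)\le q(k)$ for every $k$.
\end{lemma}

\begin{proof}
Suppressing the nodes with one child does not change $U$. It replaces $\xi$ by $\xi$ conditioned on $\xi\ne1$, which still has mean $1$. So assume $p_1=0$, and let $D\ge2$ be an independent variable with $\Pp(D=d)=dp_d$.

Explore $\cB$, starting with only the root active. In each step, take an active node, declare it explored, and make its children active. The number of active nodes is a simple random walk started at $1$. Stop when it reaches $0$ or $D$. By the gambler's ruin formula, it stops at $d\ge2$ with probability $dp_d/d=p_d$. Contract the explored nodes to a single node, which then has $\xi$ children. The fringe subtrees of these children are independent copies of $\cB$, and we repeat the procedure in each of them.

This realizes $\cT$ as a contraction of $\cB$. Disjoint fringe subtrees of $\cT$ are contractions of disjoint fringe subtrees of $\cB$. By induction on $P$, if $P\preceq\cT$ then $P\preceq\cB$.
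\end{proof}

\subsection{Passing from one scale to the next}

We use a sequence from \cite[Lemma~8]{HWY}, together with a heavy path decomposition as in \cite{HWY,GL}. Let $W_0$ be empty, and let $W_j$ be the concatenation of $W_{\lfloor j/2\rfloor}$, $(j)$ and $W_{\lfloor j/2\rfloor}$. Every sequence of positive integers with sum at most $j$ is dominated, term by term, by a subsequence of $W_j$. (Match the middle term $j$ with the first term at which the partial sums exceed $j/2$, if there is one, and use induction.) Also, for $\beta>1$,
\begin{equation}\label{eq:W}
 \sum_{b\text{ a term of }W_j}b^\beta\le\sum_{i\ge0}2^i(j/2^i)^\beta=\frac{j^\beta}{1-2^{1-\beta}}.
\end{equation}

Fix $j$, and color a tree $T$ according to a hereditary set. Call a joint $z$ \emph{good} if its chain includes links $u_1,u_2,\dots$, from top to bottom and one for each term of $W_j$, such that $u_i$ has a non-red child whose fringe subtree has $U$ at least the $i$-th term. For a good joint $z$,
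\begin{equation}\label{eq:good}
 X\preceq T_z\ \text{ and }\ \sum_{i=1}^r\ell(B_i)\le j
 \quad\Longrightarrow\quad
 [B_1,\dots,B_r;X]\preceq T_{z^+}.
\end{equation}

\begin{lemma}\label{lem:coarse}
Let $j,m,t$ be positive integers. Suppose that the root of $T$ is red, that $U(T_u)\ge j$ for every red node $u$, and that every downward path of $t$ joints in the skeleton includes a good joint. If the skeleton has $U\ge2m(t+1)$, then $U(T)\ge mj$.
\end{lemma}

\begin{proof}
We associate a pattern $P^*$ with each pattern $P$. If $\ell(P)\le j$, put $P^*=\bullet$. Otherwise, walk down from the root of $P$, always towards a child with the most leaves, until the subtrees passed have at least $j$ leaves in total. Up to the order of children, this gives
\[
 P=[B_1,\dots,B_r;(A,A')],\qquad
 \sum_i\ell(B_i)<j,\qquad \ell(A')\le\ell(A)\le\ell(P)-j .
\]
Put $P^*=[\bullet,\dots,\bullet;(A^*,A'^*)]$, with $t$ entries before the semicolon.

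Let $a(P)$ be the number of times the second rule is used in building $P^*$. If $\ell(P)>j$, then $a(P)=1+a(A)+a(A')$, and we claim that $a(P)\le2\ell(P)/j-1$. This follows by induction. If both $A$ and $A'$ have more than $j$ leaves, add their bounds. If only $A$ does, use $\ell(A)\le\ell(P)-j$. If neither does, $a(P)=1$. Consequently, $\ell(P)\le mj$ implies
\[
 \ell(P^*)=1+(t+1)a(P)\le2m(t+1).
\]

It remains to show that if the fringe subtree of the skeleton at $z$ contains $P^*$, then $P\preceq T_{z^+}$. This is clear when $\ell(P)\le j$. Otherwise there is a joint $w$, at least $t$ generations below $z$ in the skeleton, with two children in the skeleton whose subtrees contain $A^*$ and $A'^*$. By induction, $(A,A')\preceq T_w$. Among $w$ and its $t-1$ nearest ancestors in the skeleton there is a good joint $y$. By \eqref{eq:good}, $P\preceq T_{y^+}$, and hence $P\preceq T_{z^+}$.
\end{proof}

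\begin{proposition}\label{prop:lower}
Assume Condition~\ref{cond}. For every $\beta>\gamma$ there is a constant $D$ such that $q_\xi(k)\ge1/(Dk^\beta)$ for all $k\ge1$.
\end{proposition}

\begin{proof}
\emph{Choice of constants.} Note that $\beta>1$. Put
\[
 C_1:=\frac{4}{(1-p_1)(1-2^{1-\beta})},\qquad L:=\max(2,2C_1\sigma^2).
\]
Fix $\alpha\in(\gamma,\beta)$. There are arbitrarily large $N$ with $q(N)\ge N^{-\alpha}$. For such $N$ let
\[
 M:=\lceil4N^{2\alpha}\rceil,\qquad t:=\lceil\log_2(2M)\rceil,\qquad m:=\lfloor N/(2t+2)\rfloor .
\]
Since $m=\Theta(N/\log N)$, we can fix $N$ so large that $m\ge2$ and
\begin{equation}\label{eq:N}
 N^{-\alpha}/8\ge L(2/m)^\beta .
\end{equation}

By \eqref{eq:binary}, $\Pp(U(\cB)\ge N,\ |\cB|\le M)\ge N^{-\alpha}/2$. This event involves finitely many trees. So by Lemma~\ref{lem:red} there is $\rho_0>0$ such that the following hold whenever $\rho\le\rho_0$ and the root is conditioned to be red:
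\begin{enumerate}[label=(\alph*)]
\item with probability at least $N^{-\alpha}/4$, the skeleton has $U\ge N$ and at most $M$ nodes;
\item a link has a non-red child with probability $1-p_1/\nu_1\ge(1-p_1)/2$.
\end{enumerate}
All the numbers $q_\xi(k)$ are positive, so we can choose $D\ge1/\rho_0$ such that the proposition holds for $k\le m$.

\emph{Induction step.} Let $k>m$, and suppose the bound holds for all smaller values. Put $j:=\lceil k/m\rceil$, so that $j<k$ and $j\le2k/m$. Put $\rho:=1/(LDj^\beta)$. Then $\rho\le\rho_0$ and $\rho\le q_\xi(j)/2$.

Let $\cH$ be the set of marked trees having a node $u$ with $U(T_u)\ge j$ and mark at most $s$. As $s$ goes from $0$ to $1$, the probability of $\cH$ goes continuously from $0$ to $q_\xi(j)$. Choose $s$ so that it equals $\rho$.

Let $b\le j$. By (b) and Lemma~\ref{lem:red}(ii), a link has a non-red child whose fringe subtree has $U\ge b$ with probability at least
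\[
 \frac{1-p_1}{2}\,\bigl(q_\xi(b)-\rho\bigr)\ge\frac{1-p_1}{4Db^\beta}.
\]
Along an infinite sequence of independent links, let $\tau$ be the number of links needed to match the terms of $W_j$ greedily. By \eqref{eq:W}, $\E\tau\le C_1Dj^\beta$. So a joint fails to be good with probability at most
\[
 \E[1-\nu_1^\tau]\le(1-\nu_1)\,\E\tau\le\sigma^2\rho\,C_1Dj^\beta\le\frac12 .
\]
Given the skeleton, these failures are independent.

A skeleton with at most $M$ nodes has at most $M$ downward paths of $t$ joints. With conditional probability at least $1-M2^{-t}\ge1/2$, each of these paths includes a good joint. By (a), Lemma~\ref{lem:coarse} and \eqref{eq:N},
\[
 q_\xi(k)\ge q_\xi(mj)\ge\rho\,\frac{N^{-\alpha}}8\ge\frac{(2/m)^\beta}{Dj^\beta}\ge\frac1{Dk^\beta}. \qedhere
\]
\end{proof}

Lemma~\ref{lem:skorokhod} and the definition of $\gamma$ give $q_\xi(k)\le k^{-\gamma+o(1)}$. Proposition~\ref{prop:lower} gives the matching lower bound. This proves Theorem~\ref{thm:gamma}, except for the inequality $\gamma>1$.

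\section{Small missing patterns}\label{sec:gap}

In this section we prove the following bound, which completes the proof of Theorem~\ref{thm:gamma}.

\begin{theorem}\label{thm:gap}
There are absolute constants $C,\eps>0$ such that $q(k)\le Ck^{-1-\eps}$ for all $k$.
\end{theorem}

Here is the idea. To keep $[B_1,\dots,B_k;A]$ from fitting along a path of the host tree, we cut the path into $k$ stretches and choose $B_j$ so that all subtrees hanging off the $j$-th stretch avoid it. The same $B_j$ has to work for many paths at once. We therefore keep track of the size of a pattern avoided by a whole list of trees, and we bound it by an $\ell^3$ norm.

A long stretch with no large hanging subtree is unusually cheap. Such stretches are rare, but moving the cuts to reach one has only a second-order cost. This yields a small gain at each scale, and hence an arbitrarily large gain over many scales. Subsection~\ref{sec:poisson} proves this for a Poisson process. Subsections~\ref{sec:prices} and~\ref{sec:improve} turn it into a construction of patterns.

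\subsection{Cutting a Poisson process}\label{sec:poisson}

A \emph{configuration} in a bounded open interval $I$ is a countable set of points $(t,z)$ with distinct \emph{positions} $t\in I$ and \emph{values} $z\in[0,\infty]$. A \emph{weight vector} is a vector $b=(b_1,\dots,b_k)$ of positive numbers with sum $1$. The cost of a configuration is
\[
 \cost_b:=\inf\ \sum_{j=1}^k b_j^{-2}\sum_{(t,z):\,t_{j-1}<t<t_j}z^3 ,
\]
where the infimum is over all \emph{cuts} $\inf I=t_0\le t_1\le\dots\le t_k=\sup I$. A point that lies on a cut is not charged. The cost depends only on the values and their order, so it is also defined for finite sequences. Deleting points or decreasing values cannot increase it.

Weight vectors can be concatenated. Let $b=(s_1b^{(1)},\dots,s_rb^{(r)})$, where $s$ and all the $b^{(i)}$ are weight vectors. If $r-1$ cuts split $I$ into consecutive, possibly empty, open intervals $I_1,\dots,I_r$, then
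\begin{equation}\label{eq:concat}
 \cost_b(I)\le\sum_{i=1}^r s_i^{-2}\cost_{b^{(i)}}(I_i).
\end{equation}
We write $b^{[R]}$ for the concatenation of $R$ copies of $b$ with all $s_i=1/R$.

Let $\Pi$ be a Poisson process with intensity $z^{-2}\,dt\,dz$. Let $\mu(b)$ be the expected cost of its restriction to positions in $(0,1)$. The intensity is invariant under $(t,z)\mapsto(\lambda t,\lambda z)$, so
\begin{equation}\label{eq:scaling}
 \E\cost_b(I)=\mu(b)\,|I|^3
\end{equation}
for every interval $I$ of length $|I|$.

\begin{lemma}\label{lem:poisson}
We have $\inf_b\mu(b)=0$.
\end{lemma}

\begin{proof}
Call the infimum $\mu$, and consider $\Pi$ on $(0,1)$. The $i$-th largest value is $1/\Gamma_i$, where $\Gamma_i$ is a sum of $i$ independent standard exponentials. Take $b_*=(\frac14,\frac14,\frac14,\frac14)$ and cut at the three largest values. This gives
\[
 \mu(b_*)\le16\sum_{i\ge4}\E\Gamma_i^{-3}=16\sum_{i\ge4}\frac1{(i-1)(i-2)(i-3)}<\infty .
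\]
Let $b'$ be any weight vector, $E$ any event and $\eta\in(0,1)$. Apply \eqref{eq:concat} to $((1-\eta)b',\eta b_*)$, giving the whole interval to the first block on $E$ and to the second block otherwise. We get
\begin{equation}\label{eq:neglect}
 \mu\le(1-\eta)^{-2}\,\E[\cost_{b'};E]+\eta^{-2}\,\E[\cost_{b_*};E^c].
\end{equation}

\emph{Choosing a window.} Fix $G\ge1$, let $N:=\lceil e^G\rceil$, and let $0<g<1/N$. Call a point \emph{large} if its value exceeds $g/G$. Place $N$ adjacent windows of length $g$ so that their union is centered at $1/2$. Each window is free of large points with probability $e^{-G}$, independently of the others. So some window is free with probability at least $1/2$.

Let $W$ be the first free window. If there is none, let $W$ be the empty interval at $1/2$. Let $I_-$ and $I_+$ be the parts of $(0,1)$ to the left and right of $W$. Their lengths have sum $1-|W|$ and differ by at most $Ng$. The identity $4(x^3+y^3)=(x+y)^3+3(x+y)(x-y)^2$ gives
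\begin{equation}\label{eq:second}
 4\,\E\bigl[|I_-|^3+|I_+|^3\bigr]\le1-g/2+3N^2g^2 .
\end{equation}

\emph{Bounding the cost.} Let $b$ be any weight vector, let $s\in(0,1)$, and let $R>D$ be positive integers. Put
\[
 b':=\Bigl(\tfrac{1-s}2\,b^{[R]},\ s,\ \tfrac{1-s}2\,b^{[R]}\Bigr).
\]
Let $E$ be the event that there are at most $D$ large points. Condition on the large points, and suppose that $E$ holds. Then $W$ and $I_\pm$ are determined, and the other points still form a Poisson process with the original intensity on $\{z\le g/G\}$.

Divide $I_\pm$ into $R-D$ equal parts, and cut further at the large points. This gives at most $R$ open intervals, each free of large points and of length at most $|I_\pm|/(R-D)$. By \eqref{eq:concat}, \eqref{eq:scaling} and monotonicity, the conditional expectation of $\cost_{b^{[R]}}(I_\pm)$ is at most
\[
 \Bigl(\frac R{R-D}\Bigr)^3\mu(b)\,|I_\pm|^3 .
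\]
The conditional expectation of the sum of $z^3$ over $W$ is at most $g\int_0^{g/G}z\,dz=g^3/(2G^2)$. Using \eqref{eq:concat} again, together with \eqref{eq:second},
\[
 \E[\cost_{b'};E]\le\Bigl(\frac R{R-D}\Bigr)^3\mu(b)\,\frac{1-g/2+3N^2g^2}{(1-s)^2}+\frac{g^3}{2G^2s^2}.
\]

Insert this in \eqref{eq:neglect}. Let $R\to\infty$, then $D\to\infty$, then $\eta\to0$, and take the infimum over $b$. With $s=g/8$ we obtain
\[
 \mu\le\mu\,\frac{1-g/2+3N^2g^2}{(1-g/8)^2}+\frac{32g}{G^2}
 =\mu-\frac{\mu g}4+\frac{32g}{G^2}+O(g^2)
\]
as $g\to0$ with $G$ fixed. Hence $\mu\le128/G^2$. Since $G$ is arbitrary, $\mu=0$.
\end{proof}

We need a discrete version that also tolerates a few infinite values.

\begin{lemma}\label{lem:discrete}
For every $\delta>0$ and every integer $J\ge1$, there are a weight vector $b$ and a constant $M_1$ with the following property. Let $0<\kappa\le2$, $x_0\ge8$ and $\kappa m\ge M_1x_0$. Let $X_1,\dots,X_m$ be independent nonnegative random variables with
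\[
 \Pp(X_i>z)\le2\kappa\max(1/z,\ x_0/z^2)\qquad(z>0).
\]
Then, with probability at least $1-\delta$, every sequence obtained from an initial segment of $X_1,\dots,X_m$ by inserting at most $J$ infinite terms has $\cost_b\le(\delta\kappa m)^3$.
\end{lemma}

\begin{proof}
The largest value of $\Pi$ in an interval of length $4\kappa$ exceeds $z$ with probability $1-e^{-4\kappa/z}$. For $z\ge x_0\ge4\kappa$, this is at least $2\kappa/z$. So we can couple the $X_i$ with $\Pi$ on $(0,4\kappa m)$ in such a way that $X_i\mathbf 1_{\{X_i>x_0\}}$ is at most the largest value in the $i$-th interval of length $4\kappa$. Also,
\[
 \E[X_i^3;X_i\le x_0]\le\int_0^{x_0}3z^2\,\frac{2\kappa x_0}{z^2}\,dz=6\kappa x_0^2 .
\]
Let $a$ be a weight vector with smallest entry $a_{\min}$. Using the cuts of $\Pi$ for the sequence as well, we get
\[
 \E\cost_a(X_1,\dots,X_m)\le\mu(a)(4\kappa m)^3+6a_{\min}^{-2}\,\kappa m\,x_0^2
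 \le\bigl(64\mu(a)+6a_{\min}^{-2}M_1^{-2}\bigr)(\kappa m)^3 .
\]
By Lemma~\ref{lem:poisson}, we can choose $a$ and then $M_1$ so that the last bracket is at most $\delta^4(J+1)^{-3}$. By Markov's inequality, $\cost_a(X_1,\dots,X_m)\le(\delta\kappa m)^3(J+1)^{-3}$ with probability at least $1-\delta$.

Take $b=a^{[J+1]}$ and cut at the infinite terms. Each of the at most $J+1$ resulting pieces is a subsequence of $X_1,\dots,X_m$. So \eqref{eq:concat} gives $\cost_b\le(J+1)^3\cost_a(X_1,\dots,X_m)$.
\end{proof}

\subsection{Prices}\label{sec:prices}

For the rest of this section, every node of every tree has zero or two children. A \emph{price} is a function $v$ from such trees to $[1,\infty)$ with two properties:
\begin{enumerate}[label=(P\arabic*)]
\item $v(T_u)\le v(T)$ for every node $u$ of $T$;
\item for every nonempty finite list of trees $T^{(1)},\dots,T^{(N)}$, there is a pattern with at most $\bigl(\sum_i v(T^{(i)})^3\bigr)^{1/3}$ leaves that all of them avoid.
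\end{enumerate}
In particular, $U(T)<v(T)$. The function $\operatorname{height}(T)+2$ is a price, because trees of height at most $j$ avoid the pattern $[\bullet,\dots,\bullet;\bullet]$ with $j+2$ leaves.

Given a price $v$ and a weight vector $b=(b_1,\dots,b_k)$, we now construct a new price. For a tree $T$ and a threshold $x>0$, call a node $u$ red if $v(T_u)>x$. Let $a(T,x)$ be the sum of $v(S)^3$ over the maximal non-red fringe subtrees $S$ of $T$. Next, go through the nodes that have a red child, in preorder. For a node with two red children, write down $\infty$. For a node with one red child, write down the price of the fringe subtree of its other child. Call the resulting sequence $\mathbf s(T,x)$. Define
\[
 w(T):=3\max\Bigl\{k+1,\ \min_{x>0}\ \max\bigl(a(T,x),\ \cost_b(\mathbf s(T,x))\bigr)^{1/3}\Bigr\}.
\]

\begin{lemma}\label{lem:price}
The function $w$ is a price, and $w\le3(k+1)v$.
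\end{lemma}

\begin{proof}
The choice $x=v(T)$ leaves no red nodes and gives $w(T)\le3\max(k+1,v(T))$, which implies the stated bound. For fixed $x$, the sequence $\mathbf s(T_u,x)$ is a subsequence of $\mathbf s(T,x)$, and $a(T_u,x)\le a(T,x)$ by (P1) for $v$. So $w$ satisfies (P1).

For (P2), take a list $T^{(1)},\dots,T^{(N)}$. For each tree choose an optimal threshold $x_i$ and optimal cuts of $\mathbf s(T^{(i)},x_i)$. The costs are finite, so all infinite terms lie on cuts.

Let $\cL_0$ be the list of all maximal non-red fringe subtrees of all the $T^{(i)}$. For $1\le j\le k$, let $\cL_j$ be the list of those non-red subtrees whose terms lie strictly between cuts $j-1$ and $j$ of their own sequence. Put $\Lambda_j:=\sum_{S\in\cL_j}v(S)^3$. By (P2) for $v$, there is a pattern $B_j$ with at most $1+\Lambda_j^{1/3}$ leaves that every tree in $\cL_j$ avoids. (If $\cL_j$ is empty, take $B_j=\bullet$.) Let
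\[
 P:=[B_1,\dots,B_k;B_0].
\]
By H\"older's inequality, $\sum_{j\ge1}\Lambda_j^{1/3}\le\bigl(\sum_{j\ge1}b_j^{-2}\Lambda_j\bigr)^{1/3}$. Therefore
\[
 \ell(P)\le k+1+\Bigl(\sum_i a(T^{(i)},x_i)\Bigr)^{1/3}+\Bigl(\sum_i\cost_b(\mathbf s(T^{(i)},x_i))\Bigr)^{1/3}
 \le\Bigl(\sum_i w(T^{(i)})^3\Bigr)^{1/3}.
\]

Suppose that $P\preceq T$, where $T$ is one of the $T^{(i)}$. Then there is a node $u$ with $B_0\preceq T_u$, and there are strict ancestors $u_1,\dots,u_k$ of $u$, from top to bottom, with the following property: the child of $u_j$ that is not on the path to $u$ has a fringe subtree containing $B_j$. Every non-red fringe subtree avoids $B_0$, so $u$ is red. Hence each $u_j$ has a red child and contributes a term to $\mathbf s(T,x_i)$. These terms have positions $r_1<\dots<r_k$.

Let $t_0\le\dots\le t_k$ be the chosen cuts. We cannot have $t_{j-1}<r_j<t_j$. Indeed, in that case the term of $u_j$ would be finite, so its child off the path would be non-red, and the subtree of that child would belong to $\cL_j$ and avoid $B_j$. Since $r_1>t_0$, induction gives $r_j\ge t_j$ for all $j$. But all positions are smaller than $t_k$. This contradiction shows that $T$ avoids $P$.
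\end{proof}

\subsection{Improving a price}\label{sec:improve}

Say that a price $v$ has \emph{type} $(\kappa,x_0)$ if
\[
 \Pp(v(\cB)>z)\le\kappa\max(1/z,\ x_0/z^2)\qquad\text{for all }z>0 .
\]
By \eqref{eq:binary}, the price $\operatorname{height}(T)+2$ has type $(2,8)$.

\begin{proposition}\label{prop:improve}
There is an absolute constant $M\ge2$ with the following property. If there is a price of type $(\kappa,x_0)$, where $0<\kappa\le2$ and $x_0\ge8$, then there is a price of type $(\kappa/2,Mx_0)$.
\end{proposition}

\begin{proof}
Fix an integer $J$ so large that
\begin{equation}\label{eq:J}
 3J^{-1/10}+648J^{-3/10}+J^{-3/5}\le\tfrac12,\qquad 2J^{-1/5}\le\tfrac1{54}.
\end{equation}
Let $b=(b_1,\dots,b_k)$ and $M_1$ be given by Lemma~\ref{lem:discrete} for this $J$ and $\delta=1/(6J)$. Put
\[
 M_0:=\max(J,\ M_1,\ 3(k+1)),\qquad M:=2M_0^2 .
\]
These are absolute constants. Let $v$ have type $(\kappa,x_0)$, and let $w$ be the price constructed from $v$ and $b$. We bound $\Pp(w(\cB)>y)$ in two ranges of $y$.

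\emph{Small $y$.} Let $y<M_0x_0$. Since $w\le M_0v$,
\[
 \Pp(w(\cB)>y)\le\kappa\max\Bigl(\frac{M_0}y,\ \frac{M_0^2x_0}{y^2}\Bigr)=\frac\kappa2\cdot\frac{Mx_0}{y^2}.
\]

\emph{Large $y$.} Let $y\ge M_0x_0$. We show that $\Pp(w(\cB)>y)\le\kappa/(2y)$. Use the threshold $x:=J^{-2/5}y$, which satisfies $x_0\le x\le y/3$. Since $3(k+1)\le y$, we have $w(\cB)\le y$ as soon as
\begin{equation}\label{eq:goal}
 a(\cB,x)\le(y/3)^3\qquad\text{and}\qquad\cost_b(\mathbf s(\cB,x))\le(y/3)^3 .
\end{equation}
This holds if the root is not red.

The set $\{T:v(T)>x\}$ is hereditary, and its probability $\rho$ is at most $\kappa/x\le1/4$. We may assume $\rho>0$, so that Lemma~\ref{lem:red} applies. Let $Z$ be the number of joints and $Y$ the number of links. Let $X_1,\dots,X_Y$ be the finite terms of $\mathbf s(\cB,x)$, one for each link. Given the red tree, they are independent copies of $v(\cB)$ conditioned on $v(\cB)\le x$. Thus they satisfy the tail bound of Lemma~\ref{lem:discrete}, and
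\[
 \E X_i^3\le2\int_0^x3z^2\,\kappa\max(1/z,\ x_0/z^2)\,dz\le6\kappa x^2 .
\]
The sequence has at most $Z$ infinite terms. Given that the root is red, $Z$ is distributed as $|\cB|$, and each chain has mean length $(1-\rho)/\rho$. So by \eqref{eq:binary},
\begin{equation}\label{eq:links}
 \E[Y;\ \text{root red},\ Z\le J]\le\E\min(|\cB|,J)\le2\sqrt J .
\end{equation}

Put $m:=\lceil Jx/\kappa\rceil$, so that $M_1x_0\le y\le Jx\le\kappa m\le2Jx$. We consider four events, each of which includes the requirement that the root is red.
\begin{enumerate}[label=(\alph*)]
\item $Z>J$. The probability is at most $\rho J^{-1/2}\le J^{-1/10}\kappa/y$.
\item $Z\le J$ and $Y>m$. By \eqref{eq:links}, the probability is at most $2\sqrt J/m\le2J^{-1/10}\kappa/y$.
\item $Z\le J$ and $\sum_{i\le Y}X_i^3>y^3/54$. By \eqref{eq:links} and Markov's inequality, the probability is at most $54\cdot2\sqrt J\cdot6\kappa x^2/y^3=648J^{-3/10}\kappa/y$.
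\item $Z\le J$, $Y\le m$ and $\cost_b(\mathbf s(\cB,x))>(y/3)^3$. We have $\delta\kappa m\le x/3\le y/3$. By Lemma~\ref{lem:discrete}, applied given the red tree, the probability is at most $\rho\delta\le J^{-3/5}\kappa/y$.
\end{enumerate}
By \eqref{eq:J}, these probabilities sum to at most $\kappa/(2y)$.

Suppose that the root is red and none of the four events occurs. Then the second inequality in \eqref{eq:goal} holds. The maximal non-red subtrees attached to links contribute at most $y^3/54$ to $a(\cB,x)$. At most $2J$ further ones are attached to joints, and they contribute at most $2Jx^3=2J^{-1/5}y^3\le y^3/54$. So the first inequality holds too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Starting from the height and iterating Proposition~\ref{prop:improve}, we obtain a price $v_i$ of type $(2^{1-i},8M^i)$ for every $i\ge0$. Let $k\ge8$, and let $i$ be the largest integer with $8M^i\le k$. Since $U<v_i$,
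\[
 q(k)\le\Pp(v_i(\cB)>k)\le\frac{2^{1-i}}k\le Ck^{-1-\eps},
 \qquad\text{where }\eps:=\frac1{\log_2M}. \qedhere
\]
\end{proof}

By Lemma~\ref{lem:skorokhod}, the same bound holds for every critical offspring distribution with $p_1<1$, without any condition on the variance.

\section{Conditional trees}\label{sec:conditional}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:gamma}. The lower bound comes from a single fringe subtree. For the upper bound, we cut $\cT_n$ into two parts, each of which can be compared with the unconditional tree.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta:=1/(2\gamma)$, so that $1/3\le\theta<1/2$. By Lemma~\ref{lem:UK}, it suffices to consider $U$. Fix $\eps\in(0,\theta)$.

\emph{Lower bound.} Let $k=\lceil n^{\theta-\eps}\rceil$. By Theorem~\ref{thm:gamma}, $q_\xi(k)=n^{-1/2+\gamma\eps+o(1)}$. By Lemma~\ref{lem:fringe}, whp some fringe subtree of $\cT_n$ has $U\ge k$. Hence $U(\cT_n)\ge k$ whp.

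\emph{Upper bound.} Now let $k=\lceil n^{\theta+\eps}\rceil$. Since $\gamma>1$, we have $q_\xi(k)\le n^{-1/2-\eps}$ for large $n$. Put $s:=\lceil n^{1-\eps/3}\rceil$. Call a node of $\cT_n$ \emph{central} if its fringe subtree has at least $s$ and at most $n/2$ nodes.

We first show that there are many central nodes. The hereditary set $\{T:|T|\ge s\}$ has probability $\rho=\Theta(s^{-1/2})$. Given that the root of $\cT$ is red, Lemma~\ref{lem:red} shows that the top chain has at least $\sqrt s$ links with probability at least $(1-\sigma^2\rho)^{\lceil\sqrt s\rceil}\ge c$. So with probability at least $cs^{-1/2}$, the tree $\cT$ has at least $\sqrt s$ nodes whose fringe subtrees have size at least $s$. Since $s=o(n)$, Lemma~\ref{lem:fringe} shows that whp $\cT_n$ has at least $\sqrt s\ge n^{1/2-\eps/6}$ central nodes.

Call a central node $u$ of $T=\cT_n$ \emph{bad} if $U(T_u)\ge k$ or $U(T^u)\ge k$. The pair $(T,u)$ is determined by the tree $T^u$, a leaf of $T^u$, and the tree $T_u$. Moreover,
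\[
 \Pp(\cT=T)=\Pp(\cT=T^u)\,\Pp(\cT=T_u)/p_0 .
\]
Write $a_m:=\Pp(|\cT|=m)$ and $a'_m:=\Pp(|\cT|=m,\ U(\cT)\ge k)$, so that $\sum_m a'_m=q_\xi(k)$. By Lemma~\ref{lem:facts}(i), the expected number of bad nodes is at most
\[
 \frac n{p_0a_n}\sum_{s\le m\le n/2}\bigl(a'_ma_{n-m+1}+a_ma'_{n-m+1}\bigr)
 \le Cn\Bigl(\frac ns\Bigr)^{3/2}q_\xi(k)\le Cn^{1/2-\eps/2}.
\]
This is $o(\sqrt s)$. By Markov's inequality, whp some central node is not bad. Lemma~\ref{lem:cut} then gives $U(\cT_n)<4k$.
\end{proof}

\section{Open questions}\label{sec:open}

The first problem is to find $\theta$. Our lower bound $1/3$ comes from a union bound over all patterns, and it does not use the freedom to reorder children. We expect that $\theta>1/3$, but we have not proved it.

Theorem~\ref{thm:main} leaves a factor $n^{o(1)}$ undetermined. Is $K(\cT_n)$ of exact order $n^\theta$? After suitable normalization, does it converge in distribution to a functional of the Brownian continuum random tree?

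When $\xi$ is in the domain of attraction of a stable law of index less than two, the skeleton is no longer asymptotically binary. Is the smallest missing minor still polynomially smaller than the height, and how does its exponent depend on the index?

Finally, the missing pattern constructed in Section~\ref{sec:gap} depends on the host tree at every scale. It would be interesting to know how much information is needed to describe a missing pattern with $n^{\theta+o(1)}$ leaves, and whether one can be found in polynomial time.

\end{document}
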